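\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{The Contact Process on Periodic Trees with Arbitrary Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a tree whose offspring numbers repeat with a fixed period, and let the largest of them, $n$, tend to infinity. The critical value $\lambda_2$ for local survival of the contact process was studied by Huang and Durrett when all the other offspring numbers are $O(n^{1-\delta})$, and by Fernley when all of them are of order $n$. We determine $\lambda_2$ to first order whenever they are not all of order $n$, with no other hypothesis. In the Huang--Durrett range the constant depends on the exact values of the bounded offspring numbers. Outside that range new orders of magnitude appear. For example, on the $(n,n,1)$ tree $\lambda_2\sim\sqrt{(\log\log n)/2n}$.
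\end{abstract}

\section{Introduction}

In the contact process each particle dies at rate 1 and sends offspring to each neighboring site at rate $\lambda$. Births onto occupied sites are suppressed. The model is due to Harris \cite{Har}, and Liggett's book \cite{Lig} is the standard reference. Pemantle \cite{Pem} discovered that on a tree the process can survive and yet leave every finite set. If $\xi_t$ is the process started from the root $o$, the threshold for local survival is
$$
\lambda_2=\inf\{\lambda:\liminf_{t\to\infty}P(o\in\xi_t)>0\}.
$$
Huang \cite{Hua} proved that on periodic trees it is strictly larger than the threshold for global survival.

In the $(a_0,\dots,a_{p-1})$ tree a vertex in generation $i$ has $a_i\ge1$ children. Indices are read mod $p$ and are called \emph{types}. We fix $p\ge2$ and let $n=\max_ia_i\to\infty$. After passing to a subsequence, each type is either \emph{bounded}, meaning that $a_i$ is constant, or \emph{unbounded}, meaning that $a_i\to\infty$. We assume this throughout.

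Two regimes have been studied. If every $a_i/n$ has a positive limit, Fernley \cite{Fer} showed that $\sqrt n\lambda_2$ converges and identified the limit. Huang and Durrett \cite{HD} considered the $(n,a_1,\dots,a_k)$ tree with $\log a_i/\log n\to b_i<1$. They stated that $\lambda_2\sim\sqrt{c(\log n)/n}$ with $c=(k-b)/2$, where $b=b_1+\dots+b_k$. The constant was changed in a corrigendum \cite{HDc} to\footnote{We quote this formula from memory and have not checked its hypotheses against the text of \cite{HDc}. Our proofs use no result of \cite{HD,HDc}.} $\min\{(k-b)/2,\ k+1-l-b_l\}$, where $l$ is the last index with $a_l\ne1$.

Our first result gives the constant throughout their range. For an unbounded type $i$, let $h_i\ge0$ be the number of consecutive bounded types just before $i$. To compute $\phi_i(x)$, start with $x$ and, for $r=1,\dots,h_i$ in turn, replace $x$ by $x+(a_{i-r}-1)(x-r)^+$.

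\begin{theorem}\label{one}
Consider the $(n,a_1,\dots,a_k)$ tree with $\log a_i/\log n\to b_i<1$ for $1\le i\le k$. Put $b=b_1+\dots+b_k$ and $b_0=1$, and let $l$ be the last unbounded type in $\{0,\dots,k\}$. Then $\lambda_2\sim\sqrt{c(\log n)/n}$, where
$$
\phi_0(c)=\min\{(k-b)/2,\ k+1-l-b_l\}.
$$
\end{theorem}

This agrees with the formula above when every bounded $a_i$ equals 1. However, on the $(n,1,1,a)$ tree with $a$ fixed it gives $c=1+1/(2a)$. For $a\ge2$ this lies strictly between the values $1$ and $3/2$ given by the two earlier formulas. The next result allows any number of large degrees. We write $\log_{(r)}$ for the $r$-fold iterated logarithm.

\begin{theorem}\label{two}
In (i) and (ii) suppose that $a_i/n\to\theta_i$ and $\log a_i/\log n\to b_i$, that some $\theta_i$ is $0$, and that $b_i<1$ whenever $\theta_i=0$. Let $r$ be the length of the longest run of consecutive types with $\theta_i>0$.

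(i) If $r\ge2$ and $\theta$ is the largest $\theta_j$ for which $j$ ends a run of length $r$, then
$$
\lambda_2\sim\sqrt{\frac{\log_{(r)}n}{2\theta n}}.
$$

(ii) If $r=1$ then $\lambda_2\sim\sqrt{c(\log n)/n}$, where $c$ is the largest number for which
\begin{equation}\label{trop}
\gamma_i+2\sum_{l=i+1}^j\gamma_l-\max_{i\le l\le j}\gamma_l\le\sum_{l=i}^{j-1}(1-b_l)
\quad\text{for all unbounded $i$ and $i<j\le i+p$}.
\end{equation}
Here $\gamma_l=\phi_l(\theta_lc)$ if $\theta_l>0$, and $\gamma_l=0$ otherwise.

(iii) On the $(n,a)$ tree, $\lambda_2\sim\sqrt{\log(n/a)/2n}$ whenever $n/a\to\infty$.
\end{theorem}

Part (iii) was known for $a\le n^{1-\delta}$ \cite{HD} and as an iterated limit \cite{Fer}. Both theorems are special cases of Theorem \ref{main} below.

\subsection{Lifetimes of hubs and the general result}

We consider birth rates $\lambda=\lambda(n)$ such that
\begin{equation}\label{rate}
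\lambda^2n\to\infty,\qquad \lambda^2n=O(\log n),\qquad u_i:=\lambda^2a_i\to v_i\in[0,\infty].
\end{equation}
A vertex of unbounded type $i$ is a \emph{hub}. Its \emph{block} consists of its ancestor $h_i$ generations back, called the \emph{top}, and the descendants of the top down to the generation of the hub. The \emph{cone} of a vertex consists of the vertex and all its descendants. A hub can be kept alive in three ways.

\step{Quick returns from below.} Put deaths on the time axis at rate 1, and add a Poisson process of \emph{bridges} $(s,t)$, $s<t$, with intensity $J(t-s)\,ds\,dt$. Let $F[J](t)$ be the probability that one can move forward from 0 to $t$ along bridges and death-free intervals. This is Fernley's limiting root process \cite{Fer}. Define
$$
f(x_1,\dots,x_r)=\int_0^\infty tg_1(t)\,dt,\qquad\text{where } g_{r+1}(t)=e^{-t}\text{ and }g_l=F[x_lg_{l+1}].
$$
We will see that $f$ is finite and continuous. Let $f_i=f(v_{i+1},\dots,v_{k-1})\ge1$, where $k$ is the first index after $i$ with $v_k\in\{0,\infty\}$. Note that $f_i=1$ unless $0<v_{i+1}<\infty$. Quick returns sustain a hub for time about $e^{f_iu_i}$.

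\step{Other hubs of the block.} These turn a lifetime $x$ into $\Gamma_i(x)=\Gamma_i^{h_i}(x)$, where
$$
\Gamma_i^0(x)=x,\qquad \Gamma_i^r(x)=\Gamma_i^{r-1}(x)\max\{1,\lambda^{2r}\Gamma_i^{r-1}(x)\}^{a_{i-r}-1}.
$$
Put $\beta_i=\Gamma_i(e^{f_iu_i})$ if $v_i=\infty$, and $\beta_i=1$ otherwise.

\step{Long-lived descendants.} If type $l$ has lifetime $\tau_l$, the help that generation $i$ gets from generation $j>i$ is measured by
$$
W_{ij}=\prod_{l=i}^{j-1}u_l\tau_{l+1}^2 .
$$
We allow $p$-periodic sequences $\tau_i=\tau_i(n)$ in which each $\tau_i$ is identically 1 or tends to infinity. In the second case $i$ must be unbounded and is called \emph{lasting}. A pair $i<j\le i+p$ is a \emph{link} if $i$ is unbounded, $j$ is lasting, and $\tau_l\le\min(\tau_i,\tau_j)$ for $i<l<j$. We call $\lambda(n)$ \emph{stable} if there is such a sequence $\tau$ for which, when $n$ is large,
\begin{itemize}
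\item[(a)] $\tau_i\ge\beta_i$ for all $i$;
\item[(b)] $W_{ij}\min(1,\tau_i/\tau_j)\le1+\log\tau_i$ for all links $(i,j)$.
\end{itemize}

\begin{theorem}\label{main}
Let $\lambda(n)$ satisfy \eqref{rate}.

(i) If $\lambda$ is stable then $\liminf\lambda_2/\lambda\ge1$.

(ii) If no subsequence of $\lambda$ is stable then $\limsup\lambda_2/\lambda\le1$.

\noindent Moreover, if $\min_ia_i/n\to0$ then $\lambda_2^2n\to\infty$ and $\lambda_2^2n=O(\log n)$.
\end{theorem}

Thus the finite system of inequalities (a), (b) determines $\lambda_2$ up to a factor $1+o(1)$ whenever $\min_ia_i/n\to0$. The theorem also holds on the unrooted trees used in \cite{Fer}; see the end of Section \ref{sec:lb}. Together with Fernley's theorem it therefore covers, up to passing to subsequences, all degree sequences of fixed period with $n\to\infty$. We do not treat growing periods or second order terms.

We use the graphical representation \cite{Lig}, and write $(x,s)\to(y,t)$ if a path joins the two points. Let $R_i(t)$ be the probability that $(x,0)\to(x,t)$ inside the cone of a vertex $x$ in generation $i$. The Mecke formula and the Harris inequality for Poisson processes can be found in \cite{LP}. Positive constants $c,C,\delta$ do not depend on $n$ and may change from line to line, and $n$ is always large. We will need one algebraic fact several times.

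\begin{lemma}\label{alg}
Let $i$ be unbounded and $i<j\le i+p$. If (a) holds on $[i,j)$ and (b) holds for the links in $[i,j]$, then
$$
W_{ij}\,\frac{\tau_i}{\max_{i\le l\le j}\tau_l}\le C\prod_{l=i}^{j-1}(1+\log\tau_l).
$$
\end{lemma}

\begin{proof}
We use induction on $j-i$. If the largest $\tau_m$ with $i<m<j$ exceeds $\min(\tau_i,\tau_j)$, then the left side is the product of the left sides for $(i,m)$ and $(m,j)$. Otherwise, either $(i,j)$ is a link and (b) applies, or $\tau_{i+1}=\dots=\tau_j=1$. In the last case use $u_l\le C(1+\log\tau_l)$, which follows from (a).
\end{proof}

If $\tau_j=\tau_{\max}$ is the largest lifetime then $(j-p,j)$ is a link. Since $u_l\ge1/n$, a stable sequence has
\begin{equation}\label{cycle}
W_{0p}\le1+\log\tau_{\max}\qquad\text{and}\qquad\tau_{\max}\le n^p .
\end{equation}

\section{Upper bound on occupation times}

Let $H$ be a set of pairwise nonadjacent vertices in a finite graph. For $x,y\in H$, a \emph{bridge} from $(x,s)$ to $(y,t)$ is an arrow out of $x$ at time $s$ and an arrow into $y$ at time $t$ that are joined by a path avoiding $H$. The mean measure of the bridges has the form $J_{xy}(t-s)\,ds\,dt$, and we call $J$ the \emph{kernel}. For example, if $H$ is one vertex in generation $i$ and the graph is its cone, then $J=u_iR_{i+1}$. Let $G_{xy}(t)=P((x,0)\to(y,t))$. In the \emph{Poisson model} we keep the deaths on $H$ and replace the bridges by a Poisson process with the same mean measure.

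For $1\le s\le\infty$ put
$$
[g]_s=\int_0^\infty\min(1+t,s)\,g(t)\,dt,
$$
summed over the entries if $g$ is a matrix. Then $[g]_1$ is the total mass, $[g]_s\le s[g]_1$, and $[g*g']_s\le[g]_s[g']_1+[g]_1[g']_s$.

\begin{lemma}\label{split}
In both models,
\begin{equation}\label{tail}
[G]_s\le[G]_1+[G]_1^2(1+[J]_s).
\end{equation}
Suppose the bridges are divided into two classes, with kernels $J'$ and $J''$, according to their length or to the marks off $H$ during the bridge. If $G'$ is defined using only the first class, then
\begin{equation}\label{res}
G\le G'+G'*J''*G .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{res}, cut a path at its first bridge of the second class. The three pieces use disjoint time intervals, so the Mecke formula gives the bound. For \eqref{tail}, note that along any path of duration $t$,
$$
\min(1+t,s)\le1+(\text{time spent on $H$})+\sum_{\text{bridges used}}\min(\text{length},s).
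$$
The same reasoning gives $\min(1+t,s)G\le G+G*G+G*(\min(\cdot,s)J)*G$. Now integrate.
\end{proof}

The next comparison is in the spirit of Kuulasmaa \cite{Kuu}. It holds for all times, with no error term.

\begin{lemma}\label{dom}
$G_{xy}(t)$ is at most its value in the Poisson model. This remains true if only bridges of length at most $\ell$ are allowed.
\end{lemma}

\begin{proof}
Keep each true bridge with probability $\alpha$, using an independent coin for each pair of arrows, and add Poisson bridges with kernel $\theta J$. Let $\pi(\alpha,\theta)$ be the probability of $A=\{(x,0)\to(y,t)\}$. For a possible bridge $e$ with time span $(s,s')$, let $K_e$ be the event that $(x,0)$ is joined to its start and its end is joined to $(y,t)$. Russo's formula gives
$$
\partial_\theta\pi=\int J(e)P(K_e\cap A^c)\,de,
$$
and says that $\partial_\alpha\pi$ is the expected number of pivotal true bridges.

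Compute the latter by the Mecke formula, inserting the two arrows of $e$. Inserting arrows destroys no connection. So if $e$ is then a pivotal bridge, the configuration before insertion lies in $K_e\cap A^c\cap E$, where $E$ is the event that a path off $H$ joins the two arrows. Condition on everything except the marks off $H$ during $(s,s')$. This determines $K_e$ and does not change the probability of $E$. Since $E$ is increasing and $A^c$ is decreasing, Harris' inequality gives $P(K_e\cap A^c\cap E)\le P(K_e\cap A^c)P(E)$. Hence $\partial_\alpha\pi\le\partial_\theta\pi$, and $\pi(1,0)\le\pi(0,1)$.
\end{proof}

\begin{lemma}\label{block}
Consider the Poisson model with $\sum_x\int tJ_{xy}(t)\,dt\le\sigma$ for all $y$. If $|H|=1$ then $[G]_1\le e^\sigma$. If $H$ is the set of hubs in a block of type $i$, and $w_{xy}:=\int J_{xy}\le C\lambda^{d(x,y)}$ for $x\ne y$, then $[G]_1\le C'\Gamma_i(e^\sigma)$.
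\end{lemma}

\begin{proof}
Start from one site. Let $S_t$ be the set of $y\in H$ that are occupied at time $t$, or are the destination of a bridge that has left an occupied site and has not yet landed. An occupied $x$ adds $y$ to $S_t$ at rate $w_{xy}$. A death at $x$ removes $x$ from $S_t$ if no bridge at all spans that moment and lands at $x$. This event has probability at least $e^{-\sigma}$, and it is independent of the occupied set and of $S_t\setminus\{x\}$. So if $\Psi:2^H\to[0,1]$ is decreasing, then
$$
1\ge E\Psi(S_t)-\Psi(S_0)\ge E\int_0^t\sum_{x\text{ occupied at }s}L_x\Psi(S_s)\,ds,
$$
where
$$
L_x\Psi(S)=e^{-\sigma}\big(\Psi(S\setminus\{x\})-\Psi(S)\big)+\sum_yw_{xy}\big(\Psi(S\cup\{y\})-\Psi(S)\big).
$$
When $|H|=1$ take $\Psi_0(S)=1_{\{S=\emptyset\}}$.

Write $\Gamma^r=\Gamma_i^r(e^\sigma)$. It now suffices to construct, for the cluster of hubs with a common ancestor $r$ generations back, a decreasing $\Psi_r$ with values in $[0,1]$ such that
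\begin{equation}\label{drift}
L_x\Psi_r(S)\ge c_r\max\{1/\Gamma^r,\ \lambda^{2r}\Psi_r(S)\}\qquad\text{for }x\in S.
\end{equation}
The function $\Psi_0$ has this property. A cluster of level $r$ consists of $a=a_{i-r}$ clusters $H_1,\dots,H_a$ of level $r-1$. The total rate from $x$ to those not containing $x$ is at most $w=C\lambda^{2r}$. Let
$$
\rho=\frac{c_{r-1}}{4w\Gamma^{r-1}},\qquad \Pi(S)=\prod_{m=1}^a\big(\rho+\Psi_{r-1}(S\cap H_m)\big).
$$
Since $\lambda\to0$, \eqref{drift} gives $L_x\Psi_{r-1}\ge2w(\rho+\Psi_{r-1})$. So the transitions inside the $H_m$ containing $x$ contribute at least $2w\Pi$ to $L_x\Pi$. The others contribute at least $-w\Pi$, and hence $L_x\Pi\ge w\Pi$. The function $\Psi_r=(\Pi-\rho^a)/(a(1+\rho)^{a-1})$ takes values in $[0,1]$. It satisfies $L_x\Psi_r\ge w\Psi_r$ and
$$
L_x\Psi_r\ge\frac{w\rho}{a}(1+1/\rho)^{1-a}\ge c/\Gamma^r. \qedhere
$$
\end{proof}

By Lemma \ref{block} and \eqref{tail}, $[F[J]]_\infty$ is bounded in terms of $[J]_\infty$, so $f$ is finite. Coupling the bridges shows that $F$ is increasing and that $|F[J](t)-F[\tilde J](t)|\le t\int_0^t|J-\tilde J|$. Hence $f$ is continuous, by dominated convergence. Also, appending arguments can only increase $f$, and a zero argument may be deleted together with all later ones.

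\section{Lower bound on $\lambda_2$}\label{sec:lb}

Here we prove Theorem \ref{main}(i). Let $\lambda$ be stable, fix a small $\ep>0$, and run the process at rate $\mu=\sqrt{1-2\ep}\,\lambda$. The quantities $u_i,\Gamma_i,W_{ij}$ still refer to $\lambda$. Cut the tree at a lasting generation $D$, so that $R_{D+1}=0$. No constant below depends on $D$ or on the generation.

For lasting $j$, let $G^j$ and $J^j$ be the matrices of the last section when $H$ is the set of hubs in a block of generation $j$ and the graph is the cone of its top. Put $M_j=[G^j]_1$. We prove by downward induction that
\begin{equation}\label{claim}
M_j\le\tau_j^{1-\ep}.
\end{equation}
The mean number of paths from $(x,0)$ to time $t$ that follow a given walk with $m$ steps is $e^{-t}(\mu t)^m/m!$. So in a graph of bounded size, $[P((x,0)\to(y,\cdot))]_\infty\le C\lambda^{d(x,y)}$. Thus $J^j_{xy}$ is the sum of $\mu^2a_jR_{j+1}1_{\{x=y\}}$ and a term with $[\,\cdot\,]_\infty\le C\lambda^{\max(2,d(x,y))}$.

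\step{Step 1. Short excursions.} Write $R_l=R_l^0+R_l^1$, where $R^0_l$ is the probability of a return that visits no lasting generation. In particular $R_l^0=0$ if $l$ is lasting. Otherwise $u_l$ is bounded by (a), and Lemma \ref{dom} gives $R_l^0\le F[u_lR_{l+1}^0]$. By the properties of $f$ listed above,
\begin{equation}\label{short}
[R_l^0]_\infty\le C,\qquad \int tR^0_{i+1}(t)\,dt\le f_i+o(1).
\end{equation}

\step{Step 2. Long excursions.} Let $Q_i(s)=u_i[R^1_{i+1}]_s$. Let $i<j$ be consecutive lasting generations and assume \eqref{claim} for $j$. We have $[J^j]_s\le C(\log\tau_j+Q_j(s))$, so \eqref{tail} gives
$$
[G^j]_s\le\min\{s\tau_j^{1-\ep},\ C\tau_j^{2-2\ep}(\log\tau_j+Q_j(s))\}.
$$
Let $h=h_j$. Cutting a path from the top to itself at its first and last visits to $H$ gives
$$
[R^1_{j-h}]_s\le C\lambda^{2h}[G^j]_s\le Cu_{j-h}\cdots u_{j-1}[G^j]_s .
$$
For $i<l<j-h$, \eqref{res} gives $R_l^1\le R_l^0*(u_lR^1_{l+1})*(R_l^0+R_l^1)$. Therefore
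$$
[R_l^1]_s\le Cu_l[R^1_{l+1}]_s\qquad\text{provided that }u_l[R^1_{l+1}]_1=o(1).
$$
If such $l$ exist then $(j-h-1,j)$ is a link, and (b) says that $u_{j-h-1}\cdots u_{j-1}\tau_j\le1$. So, inductively, $u_l[R^1_{l+1}]_1\le Cu_l\cdots u_{j-1}M_j\le C\tau_j^{-\ep}$, and the proviso holds. Combining these estimates,
\begin{equation}\label{Qrec}
Q_i(s)\le\tau_j^{-\ep/2}\,W_{ij}\min\{s/\tau_j,\ 1+Q_j(s)\}.
\end{equation}

Now assume \eqref{claim} for all lasting generations after $i$, and iterate \eqref{Qrec} with $s=\tau_i$. Use the second term of the minimum until reaching the first $j$ with $\tau_j\ge\tau_i$, where we use the first term. This happens by $j=i+p$, unless we stop earlier because $Q_D=0$. Summing over the lasting $j$ encountered and applying Lemma \ref{alg},
\begin{equation}\label{Qsmall}
Q_i(\tau_i)\le\sum_jW_{ij}\min(1,\tau_i/\tau_j)\prod_{l=i+1}^j\tau_l^{-\ep/2}=o(\log\tau_i).
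\end{equation}

\step{Step 3. Closing the induction.} In generation $i$, put the bridges of length at most $\tau_i$ in the first class. By \eqref{short} and \eqref{Qsmall}, Lemma \ref{block} applies to their kernel with
$$
\sigma=(1-2\ep)f_iu_i+o(\log\tau_i).
$$
The function $x\mapsto\log\Gamma_i(e^x)$ is convex, vanishes at 0, and has bounded slope. So (a) and Lemmas \ref{dom} and \ref{block} give $[G']_1\le\tau_i^{1-2\ep+o(1)}$. The longer bridges have $[J'']_1\le[J^i]_{\tau_i}/\tau_i\le C(\log\tau_i)/\tau_i$. By \eqref{res}, $M_i\le2[G']_1$, which proves \eqref{claim}.

Let $D\to\infty$. Then $\int R_j(t)\,dt<\infty$ for lasting $j$. Every cone contains cones of all types, so the same is true for every type, and $\lambda_2\ge\mu$. \qed

\step{The unrooted tree.} Suppose, as in \cite{Fer}, that every vertex has a parent. Upper bounds on $\lambda_2$ are inherited from the rooted tree. For the lower bound, note that Step 2 and \eqref{res} give $M_l\le C$ for the unbounded $l$ that are not lasting. Classify the paths from a top $x$ to itself by the highest block they visit. Cut such a path at its first exit from, and last entry into, the cone of each lower top on the ancestral line of $x$. Each block crossed contributes a factor of at most $(C\lambda^{h_l+1}M_l)^2$ to the expected occupation time of $x$. By \eqref{cycle} the product over a period is at most $CW_{0p}\tau_{\max}^{-2\ep}=o(1)$, so the sum is finite.

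\section{Lower bound on survival times of hubs}

From now on $\lambda$ satisfies \eqref{rate} and $\ep>0$ is small and fixed. A \emph{support} of a hub $x$ is a subtree of bounded diameter that contains $x$, lies in the cone of the top of its block, and omits a fixed positive fraction of the children of $x$. The omitted children are called \emph{spare}. We begin with a one-sided version, valid for long times, of the Poisson approximation in \cite{Fer}.

\begin{lemma}\label{poi}
Fix $A,\delta>0$, and let the birth rate $\mu$ be of order $\lambda$. Take $a\ge\sqrt n$ children of a vertex, each with return probability $R$ in its (possibly truncated) cone, and let $1\le\ell\le n^{1/4}$. Outside an event of probability $\exp(-n^{1/3})$, the bridges through these children during $[0,n^A]$ contain a Poisson process with kernel $(1-\delta)\mu^2aR(t)1_{\{t\le\ell\}}$.
\end{lemma}

\begin{proof}
Let $M$ be a large constant and form $M$ groups of $\lfloor a/M\rfloor$ children. For group $g$ divide time into cells $[(g+mM)\ell,(g+(m+1)M)\ell)$, $m\in\mathbb Z$. Keep a bridge through a child if its two arrows lie in one cell and are the only arrows on that edge in that cell. Different children and cells then contribute independently. Each contributes at most one bridge, with intensity $e^{-2\mu M\ell}\mu^2R=(1-o(1))\mu^2R$.

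For each group and cell use only a Poisson number of children, with mean $(1-1/M)a/M$. This makes the kept bridges a Poisson process, and the number exceeds the size of the group with probability at most $e^{-ca}$. Two times within distance $\ell$ share a cell for all but at most one group, so thinning gives the result.
\end{proof}

For stars, the exponent in the next lemma was found in \cite{HD}.

\begin{lemma}\label{hub}
Let $x$ be a hub of type $i$ with $v_i=\infty$. There are a support and constants $c>0$, $\ell\ge1$ such that the following holds at rate $(1+\ep)\lambda$ for all $t\le e^{(1+\ep)f_iu_i}$. With probability at least $c$, a path in the support joins $(x,0)$ to $(x,t)$ and is never away from $x$ for longer than $\ell$.
\end{lemma}

\begin{proof}
Let $g$ be the function $g_1$ in the definition of $f_i$. Choose $\ell$ so that $(1+3\ep/2)\int_0^\ell tg>(1+\ep)f_i$. Apply Lemma \ref{poi} to each of the generations occurring in $f_i$, starting with the deepest. This gives $R_{i+1}\ge(1-o(1))g$ on $[0,\ell]$, in a cone cut at bounded depth. Apply it once more at $x$, leaving a small fraction of the children spare. We may then work in the Poisson model with $J=(1+3\ep/2)u_ig1_{[0,\ell]}$. Let $\sigma=\int tJ\to\infty$. It suffices to show, for fixed small $\delta$, that $F[J](t)\ge c$ when $t\le e^{(1-3\delta)\sigma}$.

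We claim that there is a constant $z$ such that every bounded measurable $B\subset\mathbb R$ with $|B|\ge z$ has
\begin{equation}\label{iso}
\int J(r)\,|(B+r)\setminus B|\,dr\ge(1-\delta)\sigma .
\end{equation}
Tile the line by intervals $Q$ of length $\ell$, and let $\eta$ be small. Suppose some $Q$ has $|Q\setminus B|<\eta$. Every residue class mod $r$ that meets $B$ also meets $(B+r)\setminus B$, so $|(B+r)\setminus B|\ge r-\eta$ for $r\le\ell$, and \eqref{iso} follows. If there is no such $Q$, use $|(B+r)\setminus B|=|B\setminus(B+r)|$ and $g\ge e^{-\ell}$. They show that the integral is at least $cu_i\sum_Q|Q\cap B||Q\setminus B|\ge cu_i\eta z$, which is enough if $z$ is large.

Let $O$ be the set of times reached from 0. While $x$ is occupied it dies at rate 1. While it is vacant it is reoccupied at rate $y(t)=\int_{O\cap[0,t)}J(t-s)\,ds$, given its past. Start counting at the stopping time when the occupation time reaches an integer $m$, and suppose that $m+z\le|O|<m+z+1$. Then the deaths have total compensator at most $z+1$. By \eqref{iso} the reoccupations have total compensator at least $(1-\delta)\sigma$, and they are no more numerous than the deaths. Time-change each count into a rate 1 Poisson process. With $N=\sigma/\sqrt{\log\sigma}$ we get
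$$
P(m+z\le|O|<m+z+1)\le P(\mathrm{Poi}(z+1)>N)+P(\mathrm{Poi}((1-\delta)\sigma)\le N)\le e^{-(1-2\delta)\sigma}.
$$
Since $P(|O|\ge z)\ge e^{-z}$, summing over $m$ gives $P(|O|\ge t)\ge e^{-z}/2$. On this event $O$ meets $[t-\ell,t]$. By Harris' inequality, requiring that this interval contain no death costs at most a factor $e^{-\ell}$.
\end{proof}

Next we multiply the survival times of disjoint subtrees. This idea is used for fixed $\lambda$ in \cite{MMVY,SV}.

\begin{lemma}\label{glue}
Fix $M,r,\ell\ge1$ and $\eta>0$. Take $M$ disjoint copies of a subtree with a bounded set of marked vertices, placed so that any two marked vertices are within distance $2r$. Call a path \emph{good} if it visits a marked vertex in every time interval of length $\ell$. Let $x$ be marked and $n^{r+\delta}\le T\le n^C$. Suppose that for all $t\le T$, with probability at least $c$, a good path in the copy containing $x$ joins $(x,0)$ to $(x,t)$. If the birth rate is raised by $\eta\lambda$, then the same holds in the tree spanned by the copies, with a smaller $c$ and with $T$ replaced by
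$$
T'=T(\lambda^{2r}T)^{M-1}/(\log n)^{2M}.
$$
\end{lemma}

\begin{proof}
Let $t_0=\lambda^{-2r}\log^2n$, and let $q$ be the probability that no good path in a given copy crosses a given interval of length $4t_0$. By independence $(1-q)^{\lfloor T/4t_0\rfloor}\ge c$, so $q\le Ct_0/T$.

Given $T\le t\le T'$, divide $[0,t]$ into windows with lengths in $[t_0,2t_0]$. With probability at least $1-(T'/t_0)q^M\to1$, every pair of consecutive windows is crossed by a good path in some copy. With probability at least $c^2$, the first of these paths can be chosen to start at $(x,0)$ and the last to end at $(x,t)$. With probability tending to 1, every window contains $ct_0$ disjoint intervals $[s,s+2\ell+1]$ with no death on the bounded tree spanned by the marked vertices.

Choose the paths, and then add the new arrows. In such an interval the earlier path visits a marked vertex during $[s,s+\ell]$, and the later path visits one during $[s+\ell+1,s+2\ell+1]$. New arrows during $[s+\ell,s+\ell+1]$ join the two with probability at least $c\lambda^{2r}$. So a window fails to join its two paths with probability at most $e^{-c\log^2n}$. The concatenated path is good.
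\end{proof}

Start from Lemma \ref{hub} and apply Lemma \ref{glue} for $r=1,\dots,h_i$, with the hubs of the block marked, $M=a_{i-r}$, $\eta=\ep/p$, and $T=\Gamma_i^{r-1}(e^{f_iu_i})^{1+\ep}$. There is nothing to do if $\Gamma_i^r=\Gamma_i^{r-1}$. Otherwise $T\ge\lambda^{-2r(1+\ep)}$ and $T'\ge(\Gamma_i^r)^{1+\ep}$. We conclude that at rate
$$
\mu=(1+2\ep)\lambda,
$$
which we use from now on, every hub $x$ of type $i$ has a support in which
\begin{equation}\label{base}
P((x,0)\to(x,t))\ge c\qquad\text{for all }t\le\beta_i^{1+\ep}.
\end{equation}
When $\beta_i=1$ the support is $\{x\}$.

\begin{lemma}\label{long}
Fix $D$. Suppose that for every $A$ there are subtrees of diameter at most $D$ in which, at rate $\mu'$, a path crosses $[0,n^A]$ with probability bounded away from 0. Then $\lambda_2\le\mu'+\ep\lambda$ for large $n$.
\end{lemma}

\begin{proof}
Let $t=n^{A-1}$. As in the last proof, an interval of length $2t$ is crossed with probability $1-o(1)$. Place disjoint copies $B_0,B_1,\dots$ of the subtree at bounded spacing along a ray. For $k,m\ge0$ with $k+m$ even, choose if possible a path in $B_k$ crossing $[mt,(m+2)t]$. Now add arrows at rate $\ep\lambda$. Declare the edge from $(k,m)$ to $(k\pm1,m+1)$ open if both paths exist and the first is joined to the second during their common time interval, inside the tree spanned by the two copies.

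That tree has at most $n^C$ vertices. So with probability $1-o(1)$ the common interval contains $t/2$ disjoint intervals of length $n^{-C}$ with no death on it. In each of these the new arrows join the paths with probability at least $n^{-C'}$, where $C'$ does not depend on $A$. For large $A$ we obtain finitely dependent oriented percolation on a half-plane, with density tending to 1. It dominates independent percolation with density tending to 1 \cite{LSS}. For the latter, the contour argument \cite{Dur} gives $\inf_mP((0,0)\to(0,2m))>0$. This implies local survival.
\end{proof}

\section{Ignition by long-lived descendants}

\subsection{Subpolynomial lifetimes}

Start with the support of a hub $x$ vacant, and place particles at $x$ at the times of a Poisson process of rate $\nu$. Let $Z(\nu,t)$ be the occupation time of $x$ during $[0,t]$. We say that its type \emph{holds on} $[d,T]$ if, in some support, for all $t\in[d,T]$ and $\nu>0$,
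\begin{align}
P((x,0)\to(x,t))&\ge c,\label{H1}\\
P(Z(\nu,t)<ct)&\le e^{-c\nu t}.\label{H2}
\end{align}
If $B$ is binomial$(k,1-e^{-y})$, then Markov's inequality for $e^{-\max(1,y)B}$ gives
\begin{equation}\label{bin}
P(B\le k\min(1,y)/8)\le e^{-ky/8}.
\end{equation}
We make three observations.

(A) If \eqref{H1} holds on $[d,T]$ and $2d\le t\le T$, then with probability at least $c$ a particle at $(x,0)$ keeps $x$ occupied for total time $ct$ during $[0,t]$. The same is true of the dual process.

(B) If \eqref{H1} holds on $[d,T]$, then \eqref{H2} holds for $4d\le t\le T$ and $\nu d\le C$. To see this, cut $[0,t]$ into $\max(1,\lfloor t/\max(4d,1/\nu)\rfloor)$ slots of equal length $s$. By (A), each slot independently has probability at least $c\nu s$ of receiving a particle in its first half that produces occupation time $cs$. Now use \eqref{bin}. In particular, by \eqref{base}, type $i$ holds on $[0,\beta_i^{1+\ep}]$.

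(C) If the type holds on $[d,T]$, then \eqref{bin} applied to slots of length $T$ gives
$$
P\big(Z(\nu,t)<c\min\{t,\ T\max(1,\nu t)\}\big)\le e^{-c\nu t}\qquad\text{for all }t\ge T.
$$

\begin{lemma}\label{relay}
Suppose that $l-1$ and $l$ are unbounded and that $l$ holds on $[d,T]$, where $\max(1,2d)\le T\le1/\lambda$. Then for $t\ge2T$,
$$
R_l(t)\ge c\min\Big\{1,\ u_lT^2\inf_{t-2T\le s\le t}R_{l+1}(s)\Big\}.
$$
If the cone on the right is cut at bounded depth, the one on the left may be cut at a larger bounded depth.
\end{lemma}

\begin{proof}
Since $h_l=0$, the support lies in the cone. By (A), with probability at least $c$, the times in $[0,T]$ reached from $(x,0)$ and the times in $[t-T,t]$ leading to $(x,t)$ both have measure at least $cT$. Each spare child then independently supplies a bridge between these sets with probability at least $c(\lambda T)^2\inf R_{l+1}$.
\end{proof}

\begin{lemma}\label{ignite}
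Let $\Delta\to\infty$ with $\Delta=n^{o(1)}$. Suppose that $i$ holds on $[d,T]$, where $\max(1,2d)\le T\le\Delta$. Suppose that $u_iR_{i+1}\ge\rho$ on $[\Delta,5\Delta]$ in cones cut at bounded depth, and that $\rho T\Delta\ge\Delta^\delta$. Then for every $A$, type $i$ holds on $[C\Delta,\min\{n^A,e^{c\rho\Delta^2}\}]$, in a support that does not depend on $A$.
\end{lemma}

\begin{proof}
The hypotheses give $a_i=n^{1-o(1)}$. Apply Lemma \ref{poi} to half of the spare children. After reducing $\rho$ by a constant factor, we have Poisson bridges with kernel $\rho1_{[\Delta,5\Delta]}$, independent of the old support. Let $r=\rho T\Delta$ and $K=\rho\Delta^2$, and note that $K\le Cr^{1+1/\delta}$.

Let $I_k=[2k\Delta,(2k+1)\Delta]$. In each $I_k$ run the process in the old support, fed only by bridges from occupied times in $I_{k-1}$. If $Z_k$ is the occupation time in $I_k$, then the arrivals in $I_{k+1}$ form a homogeneous Poisson process with mean $m_{k+1}=\rho\Delta Z_k$. By (C),
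\begin{equation}\label{grow}
m_{k+1}\ge c\min\{K,\ r\max(1,m_k)\}\quad\text{except with conditional probability }e^{-cm_k}.
\end{equation}
Suppose $m_1\ge m$, where $cr\le m\le K$. By \eqref{grow} there is a constant $k_0$ such that, with probability at least $1-Ce^{-c'm}$, we have $Z_k\ge c\Delta$ for all $k_0\le k\le e^{c'K}$.

To prove \eqref{H1}, start from $(x,0)$. By (A), $m_1\ge cr$ with probability at least $c$. Given $t\ge C\Delta$, choose $I_k\subset[t-5\Delta,t-2\Delta]$. With probability at least $c$ we have $Z_k\ge c\Delta$, and the times in $[t-\Delta,t]$ leading to $(x,t)$ have measure at least $cT$. A bridge then joins the two sets with probability at least $1-e^{-cr}$.

It remains to prove \eqref{H2}. For $\nu\le1/\Delta$ use (B), and for $\nu\ge1/T$ use (C). In between, $m_0=\nu\Delta$ satisfies $1\le m_0\le K/r\le\Delta$. So the construction above gives
$$
P\big(Z(\nu,(2k_0+1)\Delta)<c\Delta\big)\le e^{-cm_0}+Ce^{-c'rm_0}+\exp(-n^{1/3})\le e^{-cm_0/2}.
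$$
Now apply \eqref{bin} to slots of length $(2k_0+1)\Delta$.
\end{proof}

\subsection{Polynomial lifetimes}

For polynomially long bridges the Poisson approximation can fail, and we argue with exponents instead. Pass to a subsequence on which
$$
b_l=\lim\frac{\log a_l}{\log n}\quad\text{and}\quad\gamma_l=(1+\ep)\lim\frac{\log\beta_l}{\log n}
$$
exist. Let $w_{ij}=\sum_{l=i}^{j-1}(b_l-1+2\gamma_{l+1})$. Call a pair $i<j$ \emph{strong} if $i$ is unbounded, $\gamma_j>0$, $\gamma_l\le\gamma_j$ for $i<l<j$, and $w_{ij}>(\gamma_j-\gamma_i)^+$.

\begin{lemma}\label{strong}
If there is a strong pair then $\lambda_2\le(1+4\ep)\lambda$ for large $n$.
\end{lemma}

\begin{proof}
Take a strong pair with $j-i$ minimal. Every unbounded $l\in(i,j)$ has $w_{lj}\le\gamma_j-\gamma_l$. It also has $\gamma_l<\min(\gamma_i,\gamma_j)$. Indeed, otherwise the $l$ with the largest $\gamma_l$ would give
$$
w_{ij}=w_{il}+w_{lj}\le(\gamma_l-\gamma_i)^++\gamma_j-\gamma_l=(\gamma_j-\gamma_i)^+.
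$$

Suppose first that $b_i=0$. Then $\gamma_i=0$, so there is no such $l$, and $\gamma_j>j-i$. The paths giving \eqref{base} are good. So we may apply Lemma \ref{glue}, with $r=j-i$ and $\eta=\ep$, to supports of type $j$ lying below $M$ different children of a hub of type $i$. Since $M$ is arbitrary, Lemma \ref{long} finishes the proof.

Now let $b_i>0$. Renumber the unbounded generations in $[i,j]$ as $0,\dots,q$, and let $2e_r$ be the distance from the $r$th to the next. Then $w_{r,r+1}=b_r-2e_r+2\gamma_{r+1}$. Let $T_r=\beta_r^{1+\ep}$ if $\gamma_r>0$, and $T_r=1$ otherwise. Choose $g\in[0,\gamma_q)$ with $n^g\le T_0$ and $w_{0q}>\gamma_q-g$. Set
$$
k=\lfloor(T_q/7n^g)^{1/2}\rfloor,\qquad\Delta=k^2n^g,\qquad z_0=(\gamma_q+g)/2 .
$$
Fix a hub $x_0$ at level 0 and half of its spare children. We claim that
\begin{itemize}
\item[($*$)] if $I\subset[0,2\Delta]$ and $I'\subset[6\Delta,7\Delta]$ are deterministic sets of measure at least $n^{z_0-o(1)}$, then these children supply a bridge from $I$ to $I'$, except with probability $\exp(-n^\delta)$.
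\end{itemize}

\step{Step 1. Bookkeeping.} Put $y_0=0$, $m_0(s)=s$, and
\begin{gather*}
z_{r+1}=\gamma_{r+1}+(z_r-e_r)^+,\qquad y_{r+1}=y_r+b_r+2\min(0,z_r-e_r),\\
m_{r+1}(s)=\min\{s,\ \gamma_{r+1}+(m_r(s)-e_r)^+\}.
\end{gather*}
Then $y_r+2z_r=2z_0+w_{0r}$. We have $y_r>0$ for $1\le r\le q$. If $z_{r-1}>e_{r-1}$ this follows by induction, since $b_0>0$. Otherwise $z_r=\gamma_r$, and $w_{rq}\le\gamma_q-\gamma_r$ gives $y_r\ge2z_0+w_{0q}-2\gamma_q>0$.

We also have
\begin{equation}\label{thin}
m_r(\gamma_{r+1})\le e_r\qquad\text{for }r+1<q.
\end{equation}
Suppose not, and let $s=\gamma_{r+1}$, so that $s>0$. Let $r'\le r$ be the last index with $m_{r'}(s)\le\gamma_{r'}$. It exists because $s<\gamma_0$. For $r'<l\le r$ we have $\gamma_l<s$ and $m_l(s)\le\gamma_l+m_{l-1}(s)-e_{l-1}$. Hence
$$
0<m_r(s)-e_r\le\min(s,\gamma_{r'})+\tfrac12w_{r',r+1}-s.
$$
This makes $(r',r+1)$ a shorter strong pair, a contradiction.

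\step{Step 2. Proof of $(*)$.} Run the process forward from $I$ and the dual backward from $I'$. Say that a set of times is \emph{$r$-spread} if it has measure at least $n^{z_r-o(1)}$ and, for each $s\in\{\gamma_1,\dots,\gamma_{q-1}\}$, it meets every interval of length $n^s$ in measure at most $n^{m_r(s)+o(1)}$. A hub at level $r$ is \emph{open} if each of the two processes occupies it on an $r$-spread set, without using its spare children. Thus $x_0$ is open.

Let $x$ be open at level $r$, with forward set $U$. Below each of its spare children choose one hub $x'$ at level $r+1$, and suppose that $r+1<q$. Cut time into slots of length $T=T_{r+1}$, and keep the residue class of slots mod 3 that carries most of $U$. For a kept slot $Q$, the process reaches $x'$ from $U\cap Q$ by the end of the next slot with probability at least $c\min(1,\lambda^{2e_r}|U\cap Q|)$. To see this, try the direct route from well separated unit intervals. By \eqref{thin} this probability is at least $n^{-e_r-o(1)}|U\cap Q|$. By (A), $x'$ is then occupied for time $cT$ during the next $T$ units of time, with probability at least $c$.

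These trials are independent. Thin them so that the success probabilities equal $n^{-e_r-o(1)}|U\cap Q|$, with a common $o(1)$. If $z_r>e_r$, there are at least $n^{z_r-e_r-o(1)}$ successes with probability tending to 1. Otherwise there is a success with probability at least $n^{z_r-e_r-o(1)}$. By Chernoff's bound, every interval of length $n^s\ge T$ meets at most $n^{(m_r(s)-e_r)^++o(1)}$ successful slots, except with superpolynomially small probability. So the successes produce an $(r+1)$-spread set with probability at least $n^{\min(0,z_r-e_r)-o(1)}$.

The dual is treated in the same way. Since $T_r=o(\Delta)$ for $0<r<q$, the two constructions stay in $[0,3\Delta]$ and $[5\Delta,7\Delta]$, and so are independent. Hence the hubs $x'$ are open independently, each with probability at least $n^{2\min(0,z_r-e_r)-o(1)}$.

When $r+1=q$ we ask instead that both processes reach $x'$, and that its support join their first arrivals. The latter event depends only on the marks between the two arrival times, so by \eqref{base} the same bound holds. Every $y_r$ with $r\ge1$ is positive. Chernoff's bound therefore gives at least $n^{y_r-o(1)}$ successful hubs at each level, except with probability $\exp(-n^\delta)$. One success at level $q$ proves $(*)$.

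\step{Step 3. Iteration.} Cut $[6\Delta,7\Delta]$ into $k^2$ slots of length $n^g$, and let $I'$ be the union of $k$ of them chosen at random. If the bridges from $I$ land in fewer than $k$ slots, then $I'$ misses all of them with probability at least $c$. So by $(*)$ they land in at least $k$ slots, except with probability $C\exp(-n^\delta)$. Choose $k/2$ landing times that are at least $n^g$ apart, and apply (A) after each. Since $k$ is at least a power of $n$, we obtain an occupied set of measure $ckn^g=n^{z_0-o(1)}$ in $[6\Delta,8\Delta]$, with an error of the same form.

Repeat, shifting time by $6\Delta$ and alternating between the two halves of the spare children. Different rounds then use disjoint marks. Starting from $I=[0,2\Delta]$, we find for every $A$, with probability tending to 1, a path crossing $[2\Delta,2\Delta+n^A]$ in a subtree whose diameter is bounded independently of $A$. Now apply Lemma \ref{long}.
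\end{proof}

\section{Upper bound on $\lambda_2$}

To prove Theorem \ref{main}(ii), suppose that $\lambda_2>(1+4\ep)\lambda$ along a subsequence. We will find a further subsequence that is stable, and we pass to subsequences without comment. By Lemma \ref{strong} there is no strong pair.

\step{Step 1. Solving (a) and (b) on one period.} Fix $k$, put $\tau_{k+p}=1$, and define $\tau_i$ for $i=k+p-1,\dots,k+1$ in turn. Bounded types get $\tau_i=1$. For unbounded $i$, start with $\tau_i=\beta_i$ and examine $j=i+1,\dots,k+p-1$ in order. If $(i,j)$ is at that moment a link violating (b), replace $\tau_i$ by $e^{3W_{ij}}$. Since $(1+\log x)/x$ is decreasing on $[1,\infty)$, a violation implies $W_{ij}>\log\max(\tau_i,\tau_j)$. So $\tau_i$ increases, and its new value is at least $\tau_j^3$.

At the end (b) holds for every link $(i,j)$. This is clear if there is no replacement after $j$ is examined. If there is one, then just before the first such replacement $\tau_{i+1},\dots,\tau_j\le\tau_i$. So $W_{ij}\le1+\log\tau_i$ at that moment, and this inequality persists.

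We claim that the following is true at all stages.
\begin{itemize}
\item[($\dagger$)] Each unbounded $i$ treated so far holds on $[d_i,\tau_i^{1+\ep}]$. Either $\tau_i=\beta_i$ and $d_i=0$, or $\tau_i\to\infty$, $\tau_i=n^{o(1)}$ and $d_i\le\tau_i^{2/3}$.
\end{itemize}
For the initial values this is (B). Consider a replacement caused by $(i,j)$. By ($\dagger$), $\tau_l^{1+\ep}=n^{\gamma_l+o(1)}$ for $i\le l\le j$. If $\gamma_j>0$, the violation of (b) would make $(i,j)$ strong, the factor $1+\ep$ supplying the strict inequality. So $\tau_j=n^{o(1)}$. Now $W_{ij}\ge1$ forces $u_l\ge n^{-o(1)}$ for $i\le l<j$, so all of these types are unbounded.

Let $\Delta=\tau_j^{1+\ep(j-i)/(p+1)}$. By ($\dagger$), $R_j\ge c$ on $[\Delta/2,5\Delta]$. Apply Lemma \ref{relay} with $T=\tau_l$ for $l=j-1,\dots,i+1$. This gives, on $[\Delta,5\Delta]$ and in cones cut at bounded depth,
$$
u_iR_{i+1}\ge c\min_{i<l\le j}W_{il}/\tau_l^2\ge W_{ij}\tau_j^{-2-o(1)}=:\rho .
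$$
For the second inequality we used Lemma \ref{alg}, which gives $W_{lj}\le\tau_j^{1+o(1)}/\tau_l$.

Let $T=\min(\tau_i,\Delta)$. The violation of (b) gives $\rho T\Delta\ge\Delta\tau_j^{-1-o(1)}\ge\Delta^\delta$. We also have $2d_i\le T$, because an earlier replacement at $j'<j$ had $\tau_{j'}\le\tau_j$ and a smaller exponent in its $\Delta$. By Lemma \ref{ignite}, $i$ holds on $[C\Delta,\min\{n^A,\exp(\tau_j^\delta W_{ij})\}]$. If $W_{ij}\ge c\log n$, then Lemma \ref{long} contradicts our assumption on $\lambda_2$. So $W_{ij}=o(\log n)$, and ($\dagger$) is preserved with $d_i=C\Delta\le\tau_j^2$.

\step{Step 2. The product over a period is small.} Write $\tau^k$ for the periodic extension of the sequence from Step 1. Let $\tau_l^*=\max_k\tau_l^k$ and $\bar\tau=\max_l\tau_l^*$, and define $W^*$ from $\tau^*$. Some $v_l$ is infinite, so $\bar\tau\to\infty$. We claim that
\begin{equation}\label{prod}
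W^*_{0p}\le\bar\tau^{-\ep}.
\end{equation}
If not, then $T_l=(\tau_l^*)^{1+\ep}$ satisfies $\prod_{l=0}^{p-1}u_lT_l^2\ge\bar\tau^{\ep}$. If the largest $\gamma_j$ were positive, $(j-p,j)$ would be strong. So $\bar\tau=n^{o(1)}$, and all types are unbounded.

We now use a recursion of the kind introduced by Pemantle \cite{Pem}. Let $\underline R_l(t)=\inf_{s\le t}R_l(s)$, which is positive. Lemma \ref{relay} gives
$$
\underline R_l(t)\ge\min\{e^{-2T_l},\ c,\ cu_lT_l^2\,\underline R_{l+1}(t)\}.
$$
Going once around the period, $\underline R_0(t)\ge\min\{\kappa,2\underline R_0(t)\}$, where $\kappa>0$ depends on $n$ but not on $t$. Hence $\underline R_0(t)\ge\kappa$ for all $t$, and $\lambda_2\le\mu$. This contradiction proves \eqref{prod}.

\step{Step 3. Choosing where to cut.} Choose $k$ to maximize the periodic function $\log W^*_{0k}-(k/p)\log W^*_{0p}$, and let $\tau=\tau^k$. By \eqref{prod},
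$$
W_{kj}\le W^*_{kj}\le\bar\tau^{-\ep/p}\qquad\text{for all }j>k.
$$
In particular $v_k=0$, so (a) holds at $k$. Also (b) holds for the links starting at $k$. In view of Step 1, it remains to consider the links with $k<i<k+p<j$. Write $W_{ij}=W_{i,k+p}W_{k+p,j}$ and apply Lemma \ref{alg} to the first factor. We get
$$
W_{ij}\min(1,\tau_i/\tau_j)\le C(\log\bar\tau)^p\,\bar\tau^{-\ep/p}\to0 .
$$
So the subsequence is stable, which proves Theorem \ref{main}(ii). \qed

\section{Computing the constants}

Write $u=\lambda^2n$, and assume as we may that $a_i/n\to\theta_i$, with some $\theta_i=0$.

\step{The last assertion of Theorem \ref{main}.} By (a) and \eqref{cycle}, $u=(p+1)\log n$ has no stable subsequence. Hence $\lambda_2^2n=O(\log n)$. In the other direction, put
\begin{equation}\label{tower}
\tau_i=1\ \text{ if }\theta_i=0,\qquad\tau_i=e^{u_i}\ \text{ if }\theta_i>0=\theta_{i+1},\qquad\tau_i=\exp(\tau_{i+1}^{2+\delta})\ \text{ if }\theta_i,\theta_{i+1}>0 .
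\end{equation}
The only links inside a run are the pairs $(i,i+1)$, and they satisfy (b). For any other link, $W_{ij}$ contains a factor $u_l$ with $\theta_l=0$. So $\lambda$ is stable if $u_l(u\tau_{\max}^2)^p\to0$ for all such $l$. (This condition also makes $\beta_i=e^{u_i}$ when $\theta_i>0$.) It holds when $u\to\infty$ slowly enough, so $\lambda_2^2n\to\infty$.

\step{Proof of Theorem \ref{two}(i).} Let $u=c\log_{(r)}n$. If $(2+\delta)\theta c<1$ then \eqref{tower} gives $\tau_{\max}=n^{o(1)}$, so $\lambda$ is stable. Conversely, suppose a subsequence is stable. For $i,i+1$ in a run, (b) forces $\log\tau_i\ge\tau_{i+1}^2$. If $j$ ends a run of length $r$, then (a) and \eqref{cycle} give $2u_j\le\log_{(r)}n+O(1)$. Hence $2\theta c\le1$.

\step{Proof of Theorem \ref{two}(ii).} Let $u=c\log n$. Then $\beta_l=n^{\gamma_l+o(1)}$, with $\gamma_l$ as in the theorem. The left side in Lemma \ref{alg} is nondecreasing in each $\tau_l$. So if a subsequence is stable, then (a) and \eqref{cycle} imply \eqref{trop}. The left side of \eqref{trop} is continuous and nondecreasing in $c$, and is strictly increasing when $\theta_j>0$. The system holds for small $c$ and fails for large $c$. Below its largest solution, the inequalities that correspond to links are strict, so $\tau=\beta$ satisfies (b).

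\step{Proof of Theorem \ref{two}(iii).} Let $u=c\log(n/a)$. If $c<1/2$, take $\tau_0=e^u$ and $\tau_1=1$. Then $W_{12}\le W_{02}=u^2(a/n)^{1-2c}\to0$, so $\lambda$ is stable. Conversely, for a stable subsequence \eqref{cycle} gives $\tau_{\max}^{2-o(1)}\le n/a$, and (a) gives $\tau_{\max}\ge e^u$. Hence $c\le1/2$.

\step{Proof of Theorem \ref{one}.} In \eqref{trop} the only nonzero exponent is $\gamma_0=\phi_0(c)$. The pair $(0,k+1)$ gives $2\gamma_0\le k-b$. If $l\ge1$, the strongest of the remaining conditions comes from $(l,k+1)$ and reads $\gamma_0\le k+1-l-b_l$. If $l=0$, this inequality follows from the first. \qed

\medskip
The function $f$ cannot be dropped from Theorem \ref{main}. On the $(n,\lfloor\theta n/\log n\rfloor,1)$ tree, the argument for Theorem \ref{two}(ii) gives $\lambda_2\sim\sqrt{c(\log n)/n}$, where $cf(\theta c)=1/2$.

\end{document}
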